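# Eigenstate thermalization and Wigner–Dyson statistics in a fully connected Ising ferromagnet with a random periodic drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fully connected quantum Ising ferromagnet heats to infinite temperature under a bounded periodic transverse field whose waveform is a random staircase. No assumption is made on the classical dynamics or on the Floquet states. If the period grows as a power of $\log N$, every Floquet state obeys the eigenstate thermalization hypothesis (ETH), every initial state thermalizes, and temporal fluctuations vanish. For a period of order $N$, up to logarithms, the errors reach the optimal size $N^{-1/2}$ and the quasi-energies have Wigner–Dyson statistics. For a period independent of $N$, ETH holds in mean square, with an error that vanishes for long periods.

*Introduction.* Cold atoms in a modulated double well realize a periodically driven many-body system with one collective degree of freedom [1]. Such a system conserves no energy, so it is a natural place to ask when unitary evolution leads to the $T=\infty$ ensemble.

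Russomanno, Fazio and Santoro [2] studied this question for the Lipkin–Ising model in a sinusoidal field, following earlier work on the kicked top [3]. Where the classical phase portrait looks ergodic, they found numerically that all Floquet states are thermal and delocalized, that fluctuations scale as $N^{-1/2}$, and that level spacings are Wigner–Dyson distributed. Their derivation of the scaling assumes that Floquet states are superpositions with independent random phases.

Existing theorems do not establish these findings. Quantum ergodicity [4] requires classical ergodicity, which to our knowledge has not been proved for any drive of this model. It also controls only most eigenstates, and exceptional ones can exist even for uniformly hyperbolic maps [5]. ETH for all eigenstates is known for Wigner matrices [6], which contain of order $N^2$ independent variables. Randomly driven controllable systems converge to Haar-random evolution [7], but that general result does not say how the time required depends on $N$. For two bosonic modes, fast convergence of random circuits was observed numerically in Ref. [8]. Gaps uniform in the order of the moments are known for qubit circuits and Pauli rotations [9,10].

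In this letter we prove the thermal phenomenology of Ref. [2] for the same Hamiltonian, with the sinusoid replaced by a random waveform that is drawn once and then repeated. For ETH, a polylogarithmic number of random parameters is enough.

*Model.* With $m_{x,y,z}=2S^{x,y,z}/N$, the Hamiltonian in the maximal-spin sector $j=N/2$ is
$$H(\Gamma)=Nh(\Gamma),\qquad h(\Gamma)=-\tfrac J2 m_z^2-\Gamma m_x .$$
It commutes with the half-turn about the $x$ axis. The two parity sectors $\mathcal H_\pm$ have projectors $\Pi_\pm$ and dimensions $D_\pm\simeq N/2$. In the eigenbasis $|m\rangle$ of $S^x$, the matrix $H$ is real and each sector consists of every second $m$.

Fix any $J>0$, $A>0$ and $\Gamma_0$. A *step* holds the field at a value $\Gamma_l$, uniform in $[\Gamma_0-A,\Gamma_0+A]$, for a time $s_l$, uniform in $[0,1]$. All these variables are independent, and $M$ steps give
$$W=e^{-is_MH(\Gamma_M)}\cdots e^{-is_1H(\Gamma_1)} .$$
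The *plain drive* repeats this staircase, so its Floquet operator is $U=W$. The *mirror drive* runs it forwards and then backwards in each period, so $U=W^{T}W$. The latter shares the time-reflection symmetry of a sinusoid. In both cases the period is at most $2M$.

*Floquet analysis.* Let $\phi_\alpha$ be the eigenvectors of $U$, and $R_\alpha=\langle\phi_\alpha|\psi_0\rangle$ for an initial state $\psi_0$. Almost surely, the quasi-energies and their nonzero differences are nondegenerate (Supplementary Material, S4). Each $\phi_\alpha$ then has a parity $\sigma(\alpha)$. The stroboscopic infinite-time mean and variance of an observable $O$ are
$$\overline O_{\psi_0}=\sum_\alpha|R_\alpha|^2O_{\alpha\alpha},\qquad \delta O_{\psi_0}^2=\sum_{\alpha\ne\beta}|R_\alpha|^2|R_\beta|^2|O_{\alpha\beta}|^2. \tag{1}$$
The infinite-temperature values are $O_\sigma=\mathrm{Tr}(\Pi_\sigma O)/D_\sigma$ and $O_\infty=\mathrm{Tr}\,O/(N+1)$. For a polynomial in the magnetizations, such as the energy per site, they differ by at most a constant times $1/N$.

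*Results.* Below, $p$ is an absolute constant and
$$\mathcal E=\frac{(\log N)^p}{\sqrt{\min(M,N)}} .$$

**Theorem 1.** *Take either drive. Let $O$ be Hermitian with $\|O\|\le1$ and let $\chi$ be a unit vector, both independent of the drive. For every $K$ and all $N\ge N_0(K,J,\Gamma_0,A)$, the following hold with probability at least $1-N^{-K}$.*

*i) For all $\alpha,\beta$: $\;|O_{\alpha\beta}-\delta_{\alpha\beta}O_{\sigma(\alpha)}|\le\mathcal E$.*

*ii) For all initial states $\psi_0$: $\;\big|\overline O_{\psi_0}-\sum_\sigma\|\Pi_\sigma\psi_0\|^2O_\sigma\big|\le\mathcal E$ and $\delta O_{\psi_0}\le\mathcal E$.*

*iii) For all $\alpha$: $\;|\langle\chi|\phi_\alpha\rangle|^2\le\mathcal E^2$.*

Thus $M=(\log N)^{2p+1}$ steps already give ETH without exceptional states. By a union bound, every Floquet state has inverse participation ratio at most $\mathcal E^2$ in any fixed basis.

For $M\ge N$ we obtain, up to logarithms, the scalings $N^{-1/2}$ and $N^{-1}$ reported in Ref. [2]. The bounds i) and iii) are then optimal up to logarithms. Indeed, for the energy the $(N+1)^2$ deviations in i) have squares summing to order $N$, while the overlaps in iii) sum to one.

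**Theorem 2.** *If $M\ge N(\log N)^p$, then in each parity sector all local correlation functions of the unfolded quasi-energies, averaged over the spectrum and the drive, converge to their random-matrix limits. These are the limits of the circular orthogonal ensemble (COE) for the mirror drive, and of the circular unitary ensemble (CUE) for the plain drive.*

The third result concerns drives that do not depend on $N$.

**Theorem 3.** *For the plain drive and any fixed Hermitian polynomial $O$ in the magnetizations,*
$$\lim_{M\to\infty}\mathbb E\,\limsup_{N\to\infty}\frac1{N+1}\sum_\alpha|O_{\alpha\alpha}-O_\infty|^2=0 .$$

The theorems hold in every field window. This includes $\Gamma_0=3J$, $A=J/2$, where the sinusoid of Ref. [2] gives regular motion.

Theorems 1 and 2 rest on a spectral gap. Put $G=U(D_+)\times U(D_-)$ and $G_0=SU(D_+)\times SU(D_-)$. The representation $\rho_k(W)=(1\oplus W\oplus\overline W)^{\otimes k}$ contains all monomials of degree at most $k$ among its matrix elements. Let $T$ be its average over one step, and let $P$ project on the $G_0$-invariant vectors.

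**Proposition.** *There is an absolute constant $q$ such that, for large $N$ and all $k\le N^2$,*
$$\|T(1-P)\|\le1-\gamma,\qquad\gamma=(\log N)^{-q}.$$

The central step is the case of two replicas. There, an almost conserved operator must solve a discrete wave equation while being concentrated near its light cone, which forces it to be close to a combination of the identity and the swap. We transfer this estimate to the bounded drive by the commutator method of Hörmander and Kohn [11].

We then pass to all moments by adapting the Casimir argument of Haah, Liu and Tan [9]. A fourth-moment estimate removes its loss of a factor $k$. Low-order designs were also amplified in Ref. [12], and tail bounds were derived from designs in Ref. [13].

*Conclusions and perspectives.* A bounded transverse field with a random periodic waveform suffices for ETH, heating from all initial states, delocalization and Wigner–Dyson statistics in the fully connected ferromagnet. The results carry over to the two-mode Bose–Hubbard model with modulated tunnelling, which has the same Hamiltonian.

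We have not treated the sinusoidal drive, and our control of *all* Floquet states needs a period that grows with $N$. Some growth is inherent in the method, since scrambling in this model takes a time at least of order $\log N$ [14]. We have not optimized the exponent $p$. Whether a polylogarithmic period already gives Wigner–Dyson statistics remains open.

## Supplementary Material: Proofs

Throughout, $N$ is large. The symbol $\lesssim$ hides constants independent of $N$, $M$ and $k$.

### S1. Two replicas

Write $x=m_x$ and $w=(m_y+im_z)^2$. Then
$$m_z^2=\tfrac12(1+2/N-x^2)-\tfrac14(w+w^\dagger),\qquad w|m-1\rangle=w_m|m+1\rangle,$$
$$w_m^2=(1+1/j-m^2/j^2)^2-m^2/j^4,\qquad w_m\ge1-|m|/j .$$

An *even polynomial* is a combination of the monomials $w^rx^t$, of degree $2r+t$, and their adjoints, with coefficients polynomial in $1/N$. Even polynomials are closed under products and under $\{f,g\}=N[f,g]$.

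Fix parities $\sigma,\sigma'$. Let $\mathcal K$ be the space of operators on $\mathcal H_\sigma\otimes\mathcal H_{\sigma'}$, with the Hilbert–Schmidt norm. The group $G$ acts on $\mathcal K$ by conjugation. Its invariants are spanned by the identity and, if $\sigma=\sigma'$, the swap $\mathsf S$. Define
$$\Delta f=f\otimes1+1\otimes f,\qquad X_f\Phi=N[\Delta f,\Phi].$$
Then $X_f^\dagger=X_{f^\dagger}$ and $[X_f,X_g]=X_{\{f,g\}}$. Choose Hermitian $f_\nu$ spanning the even polynomials of degree at most four, and put $X_\nu=X_{f_\nu}$ and $\mathcal L=\sum_\nu X_\nu^2$.

**Lemma 1.** *For each even polynomial $f$, $\|X_f\Phi\|\lesssim\|\mathcal L^{1/2}\Phi\|$.*

*Proof.* We use induction on the degree. A monomial of degree at least five is a product of three nonconstant monomials. It equals their symmetrized product up to terms of lower degree. Polarizing the identity
$$2\Delta(f^3)=3\Delta(f)\Delta(f^2)-\Delta(f)^3$$
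expresses $\Delta$ of that symmetrized product as a polynomial in operators $\Delta g$ of lower degree. The Leibniz rule concludes. ∎

**Lemma 2.** *On the orthogonal complement of the invariants, $\mathcal L\gtrsim(\log N)^{-2}$.*

*Proof.* Let $\Psi$ be a unit vector in that complement, with entries $\Psi(m_1,m_2;m_3,m_4)$. Put $\varepsilon=\|\mathcal L^{1/2}\Psi\|$ and $\eta=\varepsilon+1/N$. Fix a small $\delta>0$ and put $\kappa=\delta/16$. Let $\Omega_r$ be the set of entries with all $|m_i|\le(1-r\delta)j$. Constants in steps (b)–(e) may depend on $\delta$.

*(a) The poles carry little weight.* Let $u(m)$ be a function on the labels of $\mathcal H_\sigma$, with $|u|\le1$ and zero sum. Define $B|m+1\rangle=B_m|m-1\rangle$ by
$$Nw_mB_m=-\sum_{m'<m}u(m').$$
The sum has modulus at most $j-|m|$, so $\|B\|\le1/2$. Also $N[w,B]=u(S^x)$. Letting $u$ and $B$ act on the first index, we get
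$$\langle\Psi,u\Psi\rangle=\langle X_{w^\dagger}\Psi,B\Psi\rangle-\langle\Psi,BX_w\Psi\rangle ,$$
whose modulus is $\lesssim\varepsilon$. The same holds for the other three indices. Take $u$ to be the indicator of $|m|>(1-4\delta)j$ minus its mean. This gives
$$\|\Psi\|^2_{\Omega_4^c}\le C(\delta+\eta),\tag{2}$$
with $C$ independent of $\delta$.

*(b) Concentration near a light cone.* The operator $X_x$ multiplies entries by $2(m_1+m_2-m_3-m_4)$. Entries with $m_1+m_2\ne m_3+m_4$ therefore have total norm $\lesssim\varepsilon$. For the others use the coordinates
$$c=m_1+m_2,\qquad a=m_1-m_3,\qquad b=m_1-m_4 .$$
We write $\Psi(a,b)$ at fixed $c$. On these entries $X_{x^2}$ multiplies by $8ab/N$. Hence the part $\Psi^{\rm far}$ with $|ab|>\kappa N$ has norm $\lesssim\varepsilon$.

*(c) A wave equation.* The operator
$$\mathsf K=w\otimes w^\dagger+w^\dagger\otimes w=\Delta w\,\Delta w^\dagger-\Delta(ww^\dagger)$$
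obeys $N\|[\mathsf K,\Psi]\|\lesssim\varepsilon$.

Let $g$ be a smooth function, with derivatives bounded uniformly in $N$, equal to $(1+1/j-x^2)^{-1/2}$ for $|x|\le1-\delta/2$. The product $g(x_1)g(x_2)$ is even in $x_1-x_2$. It is therefore a Lipschitz function of the diagonal operators $\Delta x$ and $2\Delta(x^2)-(\Delta x)^2$. Comparing entries shows that $g\otimes g$ obeys the same commutator bound as $\mathsf K$. So does $(g\otimes g)\mathsf K(g\otimes g)$.

On $\Omega_1$, the hopping amplitudes of the last operator equal $1$ up to errors $\lesssim N^{-2}$. Consequently
$$\Box\Psi(a,b)=\Psi(a{+}2,b{+}2)+\Psi(a{-}2,b{-}2)-\Psi(a{+}2,b{-}2)-\Psi(a{-}2,b{+}2)$$
has norm $\lesssim\eta/N$ on $\Omega_1$. Let $r_c$ be its norm on the slice $c$ of $\Omega_1$, so that $\sum_cr_c^2\lesssim\eta^2/N^2$.

Sum $\Box\Psi$ over a rectangle in $\Omega_1$ with $a'\equiv a$ and $b'\equiv b$ modulo 4. The sum telescopes, and Cauchy–Schwarz gives
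$$|\Psi(a,b)-\Psi(a',b)-\Psi(a,b')+\Psi(a',b')|^2\le|a-a'|\,|b-b'|\,r_c^2. \tag{3}$$

*(d) Entries off the cone.* Take a point of $\Omega_2$ with $0<|ab|\le\kappa N$. Move $a$ away from zero by a multiple of 4 between $4\kappa N/|b|$ and $8\kappa N/|b|$. Move $b$ likewise, with $|a|$ in place of $|b|$. Each $m_i$ changes by at most $\delta j$, and the three new corners are far. Averaging (3) over these moves gives
$$|\Psi(a,b)|^2\lesssim\frac{|a|}N\sum_{b'}|\Psi^{\rm far}(a,b')|^2+\frac{|b|}N\sum_{a'}|\Psi^{\rm far}(a',b)|^2+\frac{|ab|}{N^2}\sum_{a',b'}|\Psi^{\rm far}(a',b')|^2+\frac{N^2r_c^2}{|ab|}.$$
Now sum over $a,b,c$. The four terms contribute at most constants times $\varepsilon^2$, $\varepsilon^2$, $\varepsilon^2\log N$ and $\eta^2\log^2N$. Thus the entries of $\Omega_2$ with $ab\ne0$ have norm $\lesssim\eta\log N$.

*(e) Entries on the cone.* For $a=0$ write $F(m_1,m_2)=\Psi(m_1,m_2;m_1,m_2)$, so that $b=m_1-m_2$. The operator $w(x+2/N)^r$ has amplitude $(m/j)^rw_m$ at the midpoint $m$.

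Consider the entry $(m_1+2,m_2;m_1,m_2)$ of $X_f\Psi$ for these operators with $r=0,1,2$. Combine the three entries with the bounded coefficients of the polynomial $((m-m_2)^2-1)/j^2$. This polynomial vanishes at $m=m_2\pm1$, so both hops of the second replica drop out. What remains is
$$N\,\frac{b(b+2)}{j^2}\,w_{m_1+1}\,\big[F(m_1,m_2)-F(m_1+2,m_2)\big].$$
The same argument applies in the direction $m_2$. Hence the lattice gradient of $F$ has norm $\lesssim\varepsilon/N$ on each of the two triangles $\{\pm b\ge\kappa N\}\cap\Omega_2$. By the discrete Poincaré inequality, $F$ is within norm $\lesssim\varepsilon$ of a constant $F_\pm$ on each triangle.

Next take a point of the strip $\{a=0,\ 0<|b|<\kappa N\}\cap\Omega_3$. Apply (3) with $a'=4$, and average over $\pm b'\in[\kappa N,2\kappa N]$:
$$|\Psi(0,b)-F_\pm|^2\lesssim|\Psi(4,b)|^2+Nr_c^2+\frac1N\sum_{b'}\big(|\Psi(0,b')-F_\pm|^2+|\Psi(4,b')|^2\big).$$
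Summing and using (d), we see that on the strip $F$ is within norm $\lesssim\eta\log N$ of both constants. The strip has $\gtrsim N^2$ points, so $N|F_+-F_-|\lesssim\eta\log N$. The single constant $F_+$ therefore serves on all of $\{a=0,\ b\ne0\}\cap\Omega_3$.

If $\sigma\ne\sigma'$, then $b$ is odd and never vanishes, and we set $F'=0$. If $\sigma=\sigma'$, the same argument for $\Psi\mathsf S$ gives a constant $F'$ on $\{b=0,\ a\ne0\}\cap\Omega_3$. Put $\Psi_0=F_+\mathbb 1+F'\mathsf S$. Since $\Box\Psi_0=0$, applying (3) to $\Psi-\Psi_0$ with $a'=b'=4$ controls the entries of $\Omega_4$ with $a=b=0$. Altogether,
$$\|\Psi-\Psi_0\|_{\Omega_4}\le C_\delta\,\eta\log N .$$

*(f) Conclusion.* Outside $\Omega_4$, the operator $\Psi_0$ has weight at most $C\delta\|\Psi_0\|^2$. Using (2) and $\Psi\perp\Psi_0$,
$$1+\|\Psi_0\|^2=\|\Psi-\Psi_0\|^2\le C_\delta^2\eta^2\log^2N+C(\delta+\eta)+C\delta\|\Psi_0\|^2 .$$
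Choosing $C\delta\le1/2$ gives $\varepsilon\gtrsim1/\log N$. ∎

### S2. From the generators to the drive

For a unitary representation $\rho$ and a vector $\psi$, put
$$\varepsilon_\Gamma(\psi)=\sup_{|s|\le1}\|\rho(e^{-isH(\Gamma)})\psi-\psi\|.$$
Let $T$ be the one-step average of $\rho$. Then $\|\psi\|^2-\|T\psi\|^2$ is the variance of $\rho(\text{step})\psi$, which is at least its mean variance at fixed $\Gamma$. The spectral theorem and the inequality $1-\big|\int_0^1e^{-is\lambda}ds\big|^2\gtrsim\min(1,\lambda^2)$ give
$$\|\psi\|^2-\|T\psi\|^2\gtrsim\mathbb E_\Gamma\,\varepsilon_\Gamma(\psi)^2. \tag{4}$$

**Lemma 3.** *On the complement of the invariants in $\mathcal K$, $\|T\|\le1-\gamma_2$, where $\gamma_2$ is a fixed negative power of $\log N$.*

*Proof.* Take a unit $\Psi$ in the complement and put $\varepsilon^2=1-\|T\Psi\|^2$. By (4), there are $\Gamma'$ and $\Gamma''$ in the lower and upper thirds of the field window with $\varepsilon_{\Gamma'},\varepsilon_{\Gamma''}\lesssim\varepsilon$. Let $h$ be either $h(\Gamma')$ or $h(\Gamma'')$. Define
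$$\Lambda=(1+\mathcal L)^{1/2},\qquad |f|_\Psi=\|\Lambda^{-1}X_f\Psi\| .$$

Lemma 1 gives $\|\Lambda^{-1}X_f\|\lesssim1$ and $|\langle\Phi,[X_h,\mathcal L]\Phi\rangle|\lesssim\|\Lambda\Phi\|^2$. By Gronwall's lemma, $\|\Lambda^{-1}e^{isX_h}\Lambda\|\lesssim1$ for $|s|\le1$.

The vector $\widetilde\Psi=\int_0^1e^{-isX_h}\Psi\,ds$ satisfies $\|\widetilde\Psi-\Psi\|\lesssim\varepsilon$ and $\|X_h\widetilde\Psi\|\lesssim\varepsilon$. Hence $|h|_\Psi\lesssim\varepsilon$.

Now apply the expansion
$$e^{isX_h}X_fe^{-isX_h}=X_f+isX_{\{h,f\}}-\int_0^s(s-t)\,e^{itX_h}X_{\{h,\{h,f\}\}}e^{-itX_h}\,dt$$
to $\Psi$, and multiply by $\Lambda^{-1}$. This gives $s\,|\{h,f\}|_\Psi\lesssim|f|_\Psi+\varepsilon+s^2$. Optimizing in $s$,
$$|\{h,f\}|_\Psi\lesssim(|f|_\Psi+\varepsilon)^{1/2}. \tag{5}$$
By linearity, both bounds also hold with $x$ or $m_z^2$ in place of $h$.

These two operators generate all even polynomials under brackets, modulo constants. First, $\{x,w\}=4w$ separates $w$, $w^\dagger$ and $x^2$ from $m_z^2$. Then
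$$\{x^2,w^rx^t\}=8r\,w^rx^{t+1}+\dots,\qquad\{w,w^rx\}=-4w^{r+1},\qquad\{w^\dagger,wx^t\}=4(t+4)x^{t+3}+\dots, \tag{6}$$
where the dots denote lower powers of $x$.

By the Jacobi identity, each $f_\nu$ is therefore a constant plus a bounded combination of nested brackets of $x$ and $m_z^2$, of bounded depth. Iterating (5) gives $|f_\nu|_\Psi\lesssim\varepsilon^\theta$ for an absolute $\theta>0$.

We need one second-order estimate. Put $Z^2=\sum_{\mu,\nu}\|X_\mu X_\nu\Phi\|^2$. We have
$$\|X_\mu X_\nu\Phi\|^2=\langle X_\mu^2\Phi,X_\nu^2\Phi\rangle+\langle X_\mu\Phi,[X_\nu,X_\mu]X_\nu\Phi\rangle+\langle[X_\mu,X_\nu]\Phi,X_\mu X_\nu\Phi\rangle .$$
Lemma 1 then gives $Z^2\le\|\mathcal L\Phi\|^2+C\|\Lambda\Phi\|Z$, and so $\|\Lambda X_\nu\Lambda^{-2}\|\lesssim1$. With Lemma 2,
$$(\log N)^{-2}\lesssim\langle\Psi,\mathcal L\Lambda^{-2}\Psi\rangle=\sum_\nu\langle\Lambda^{-1}X_\nu\Psi,\Lambda X_\nu\Lambda^{-2}\Psi\rangle\lesssim\varepsilon^\theta .\qquad∎$$

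### S3. All moments: proof of the Proposition

Let $\rho$ be an irreducible component of $\rho_k$ that is nontrivial on $G_0$. Let $d\rho$ be its derivative and $\mathrm{tr}$ its normalized trace. For $h=h(\Gamma)$ put $\mu_r=\mathrm{tr}\,d\rho(h)^r$.

**Lemma 4.** *Uniformly in $\rho$ and $\Gamma$, $\mu_2\gtrsim1$ and $\mu_4\lesssim\mu_2^2$.*

*Proof.* Write $d\rho(h)=y+d\rho(h_+)+d\rho(h_-)$. Here $y$ is a scalar and $h_\sigma$ is the traceless part of the block $\sigma$. The three terms are orthogonal for $\mathrm{tr}$.

Let $e_\nu$ be an orthonormal basis of traceless Hermitian matrices on $\mathcal H_\sigma$, and let $C_\sigma=\sum_\nu d\rho(e_\nu)^2$ be the Casimir. Then
$$\mathrm{tr}\,d\rho(h_\sigma)^2=\frac{C_\sigma\,\mathrm{Tr}\,h_\sigma^2}{D_\sigma^2-1}\asymp\frac{C_\sigma}N ,$$
because $h_\sigma$ is bounded and has off-diagonal entries $Jw_m/8$. A nonzero Casimir is at least $(D_\sigma^2-1)/D_\sigma$. This proves $\mu_2\gtrsim1$.

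The seminorm $\|B\|_\rho=(\mathrm{tr}\,d\rho(B)^4)^{1/4}$ is invariant under conjugation. Let $\mathsf G=\sum_\nu g_\nu e_\nu$ with independent standard Gaussians $g_\nu$. Wick's formula and Cauchy–Schwarz give $\mathbb E\|\mathsf G\|_\rho^4\le3C_\sigma^2$. Its trace norm obeys $\mathbb E\|\mathsf G\|_1\gtrsim N^{3/2}$, by Hölder's inequality between the second and fourth moments.

The sum of the $r$ largest eigenvalues of $\mathsf G$ is concave in $r$, vanishes at $r=0$ and $r=D_\sigma$, and has maximum $\|\mathsf G\|_1/2$. It is therefore at least $\min(r,D_\sigma-r)\|\mathsf G\|_1/(2D_\sigma)$. The corresponding sum for $h_\sigma$ is at most $\min(r,D_\sigma-r)\|h_\sigma\|$.

So $\mathsf G$ majorizes $h_\sigma\|\mathsf G\|_1/(2D_\sigma\|h_\sigma\|)$. By Birkhoff's theorem, the latter is a convex combination of conjugates of $\mathsf G$. Taking seminorms and expectations gives $\|h_\sigma\|_\rho\lesssim(C_\sigma/N)^{1/2}$. Hence $\mu_4\lesssim\mu_2^2$. ∎

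Take a unit vector $\psi$ in $\rho$, and put $\varepsilon^2=1-\|T\psi\|^2$. By (4), we can choose $\Gamma$ with $\varepsilon_\Gamma(\psi)\lesssim\varepsilon$. Let $V$ be a product of $L$ independent steps, and put $Y=d\rho(Vh(\Gamma)V^\dagger)$.

For $0\le u\le N$, the unitary $e^{-iuY}$ represents a product of $2L+1$ steps or inverse steps. By (4), each moves $\psi$ by $\lesssim\varepsilon$ in mean square. Using $|e^{-it}-1|^2\ge t^2-t^4/12$, we obtain
$$u^2\,\mathbb E\langle Y^2\rangle_\psi-\frac{u^4}{12}\,\mathbb E\langle Y^4\rangle_\psi\le\mathbb E\|(e^{-iuY}-1)\psi\|^2\lesssim L^2\varepsilon^2. \tag{7}$$

The moment $\mathbb E\langle Y^r\rangle_\psi$ is a linear functional of $\mathbb E(VhV^\dagger)^{\otimes r}$, of norm at most $(k(N+1))^r$. For Haar-distributed $V$ it equals $\mu_r$, by Schur's lemma. We use (7) twice.

First let $k=8$, and take $L=C\gamma_2^{-1}\log N$ with $C$ large. Lemma 3 gives $\mathbb E\langle Y^2\rangle_\psi\ge\mu_2/2$. Since $\|Y\|\lesssim1$, a small constant $u$ in (7) gives $\varepsilon\gtrsim1/L$. Thus $\rho_8$ has a gap $\gamma_8\gtrsim(\gamma_2/\log N)^2$.

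Now let $k\le N^2$, and take $L=C\gamma_8^{-1}\log N$. The representation $\rho_8$ contains $(V\otimes\overline V)^{\otimes4}$, so the second and fourth moments are both within $1/N$ of $\mu_2$ and $\mu_4$. Choose $u^2$ to be a small constant times $1/\mu_2$. By Lemma 4, the left side of (7) is then $\gtrsim1$. Again $\varepsilon\gtrsim1/L$, which proves the Proposition. ∎

### S4. Floquet states and quasi-energies

*Nondegeneracy.* We need $U\otimes U$ to have simple spectrum on the symmetric square. Its discriminant is analytic in the $s_l$ and $\Gamma_l$, so it suffices to find one point of $\mathbb R^{2M}$ where it is nonzero.

Take $s_2=\dots=s_M=0$, with $\Gamma_1$ large and $s_1$ small. As $\Gamma_1\to\infty$, the energies are $-2\Gamma_1m+Jm^2/N+\text{const}$, up to vanishing corrections. The sum of two energies determines $m+m'$ and $m^2+m'^2$, and hence the pair $\{m,m'\}$. This proves the claim and justifies (1).

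*Comparison with Haar measure.* Let $V$ be Haar distributed on $G_0$. The Proposition gives
$$\|\mathbb E\rho_k(W)-\mathbb E\rho_k(WV)\|=\|T^M(1-P)\|\le e^{-\gamma M}. \tag{8}$$
The average of a polynomial over $WV$ equals its Haar average on $G$ in two cases:

- the polynomial is unchanged by a phase in each block;
- its degree is below $D_\pm$, so that no power of a determinant occurs.

Under Haar measure on $G$, the two blocks of $U$ are independent CUE matrices for the plain drive and independent COE matrices for the mirror drive.

*Proof of Theorem 1.* Take $p=q+6$. We may assume $\mathcal E<2$. Put
$$n=\big\lfloor\min(M,N)/(\log N)^{q+4}\big\rfloor,\qquad r=\lceil\log N\rceil,\qquad \widetilde O=O-\sum_\sigma O_\sigma\Pi_\sigma .$$
For $\vartheta,\vartheta'\in2\pi\mathbb Z/n$, define
$$P_\vartheta=\frac1n\sum_{l=0}^{n-1}e^{-il\vartheta}U^l,\qquad Z=P_\vartheta^\dagger\,\widetilde O\,P_{\vartheta'} .$$
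Each $\phi_\alpha$ is an eigenvector of some $P_\vartheta$, with eigenvalue of modulus at least $2/\pi$. It therefore suffices to bound the $n^2$ norms $\|Z\|$.

Consider Haar measure first. Divide the circle into $n$ equal arcs centred at the points $\vartheta$, with spectral projectors $E_I$. For the CUE, the number of eigenvalues in an arc is a sum of independent Bernoulli variables [15]. For the COE, alternate points of two superposed independent spectra form a CUE spectrum [16]. In both cases, Chernoff's bound shows that all $E_I$ have rank $\lesssim N/n$, except with probability $\lesssim ne^{-cN/n}$.

The law of $U$ is unchanged under conjugation by an independent Haar element $Q$ of $SO(D_+)\times SO(D_-)$. For fixed unit vectors $v,v'$, the function $\langle Qv|\widetilde O|Qv'\rangle$ has mean zero and is 4-Lipschitz in $Q$. By concentration of measure [17], it exceeds $t$ in modulus with probability at most $4e^{-cNt^2}$.

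The unit spheres in the ranges of the $E_I$ have $\frac14$-nets of size $e^{CN/n}$. A union bound gives $\|E_I\widetilde OE_{I'}\|\lesssim n^{-1/2}$ for all $I,I'$, except with probability $\lesssim n^2e^{-cN/n}$.

On an arc $d$ places away from $\vartheta$, the filter $P_\vartheta$ has norm $\lesssim1/(1+d)$. Summing over pairs of arcs yields
$$\|Z\|\le t_0:=C(\log N)^2n^{-1/2}$$
outside the exceptional event. Since $\|Z\|\le2$ always and $N/n\ge\log^4N$, we obtain
$$\mathbb E_{\rm Haar}\mathrm{Tr}(Z^\dagger Z)^r\le2(N+1)\,t_0^{2r}.$$

This trace is a polynomial in $W$ and $\overline W$ of degree at most $k=8rn<D_\pm$. The moduli of its coefficients sum to at most $4^r(N+1)^{2k}$. Our choice of $n$ gives $k\log N\ll\gamma M$. By (8), replacing Haar measure by the drive changes the expectation by less than $t_0^{2r}$. Markov's inequality now gives
$$\mathbb P(\|Z\|>t_0\log N)\le3(N+1)(\log N)^{-2r},$$
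which decays faster than any power of $N$. This proves i), and ii) follows from (1).

For iii), repeat the argument with $Z=P_\vartheta^\dagger|\chi\rangle\langle\chi|$. The required bound $\|E_I\chi\|\lesssim n^{-1/2}$ follows in the same way from the mean-zero function $\langle Qv|\chi\rangle$. ∎

*Proof of Theorem 2.* Let $\vartheta_\alpha$ be the eigenphases in a sector of dimension $D$. The $r$-point correlations are tested by
$$S_f=\frac1D\sum_{\alpha_1,\dots,\alpha_r\ \rm distinct}f\Big(\tfrac D{2\pi}(\vartheta_{\alpha_2}-\vartheta_{\alpha_1}),\dots,\tfrac D{2\pi}(\vartheta_{\alpha_r}-\vartheta_{\alpha_1})\Big),$$
with $f$ periodized with period $D$ in each variable.

Suppose first that $f$ is integrable and has compactly supported Fourier transform. Poisson summation and inclusion–exclusion express $S_f$ through polynomially many products of at most $r$ traces $\mathrm{Tr}\,U^{l_i}$. The coefficients are bounded, $\sum_il_i=0$, and $|l_i|\lesssim N$. Thus $S_f$ is a phase-invariant polynomial of degree $\lesssim N$. By (8), its expectation differs from the circular-ensemble value by at most $e^{CN\log N-\gamma M}\to0$.

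Any continuous compactly supported $f$ lies between two such functions whose difference has arbitrarily small integral. The unfolded correlation functions of the circular ensembles are uniformly bounded, so the convergence extends to $f$. ∎

### S5. A period independent of $N$: proof of Theorem 3

The parity-odd part of $O$ has zero trace and zero diagonal elements, so we take $O$ even. The classical flows preserve area, fix the two poles on the $x$ axis, and commute with the half-turn. Let $\Sigma$ be the sphere without these poles, modulo the half-turn, with normalized area. Let $\Phi_\omega$ be the one-period map on $\Sigma$, where $\omega$ lists the $s_l$ and $\Gamma_l$.

We claim that, for each fixed $\ell$ and uniform $\xi_0$, the orbit $(\xi_0,\Phi_\omega\xi_0,\dots,\Phi_\omega^\ell\xi_0)$ converges in total variation to independent uniform points as $M\to\infty$.

Let $\Sigma_\ell$ be the connected manifold of $\ell$-tuples of distinct points. By (6) at $N=\infty$, the Lie algebra of the flows contains the Hamiltonian fields of all even polynomials. By polynomial interpolation, these span every tangent space of $\Sigma_\ell$.

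For $\boldsymbol\xi,\boldsymbol\zeta\in\Sigma_\ell$, define through the coarea formula
$$g_M(\boldsymbol\xi,\boldsymbol\zeta)=\int\delta\big(\Phi_\omega\boldsymbol\xi-\boldsymbol\zeta\big)\,d\mathbb P(\omega),$$
where the integral is restricted to those $\omega$ at which $\omega\mapsto\Phi_\omega\boldsymbol\xi$ is a submersion. Krener's theorem [18] states that, under the Lie rank condition, some finite sequence of flows with small positive durations gives a submersion. By analyticity, almost every $\omega$ then does, once $M$ is large enough depending on $\boldsymbol\xi$. For such $M$, $g_M(\boldsymbol\xi,\cdot)$ is the probability density of $\Phi_\omega\boldsymbol\xi$.

Let $T$ be the one-step transfer operator on $L^2(\Sigma_\ell)$. The proof of (4) applies to it and gives
$$\|\psi\|^2-\|T\psi\|^2\gtrsim\|(1-T)\psi\|^2 .$$
Summing along $T^M\psi$ shows that $T^M(1-T)\psi\to0$. A function fixed by $T^\dagger$ is invariant under the flows. It is therefore annihilated, as a distribution, by their Lie algebra, and so is constant. Hence the range of $1-T$ is dense among functions of mean zero. It follows that $T^M\psi$ tends to the mean of $\psi$ in $L^2$, and by approximation in $L^1$.

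Thus $g_M(\boldsymbol\xi,\cdot)\to1$ in $L^1$ for every $\boldsymbol\xi$. Applying this to the inverse maps and using area preservation gives $g_M(\cdot,\boldsymbol\zeta)\to1$ in $L^1$ for every $\boldsymbol\zeta$. Fubini's theorem gives
$$g_{M+M'}(\boldsymbol\xi,\boldsymbol\zeta)\ge\int g_M(\boldsymbol\xi,\boldsymbol\xi')\,g_{M'}(\boldsymbol\xi',\boldsymbol\zeta)\,d\boldsymbol\xi' .$$
Therefore $\liminf_Mg_M(\boldsymbol\xi,\boldsymbol\zeta)\ge1$ for *every* pair.

Now take distinct points $\xi_0,\dots,\xi_\ell$, and put $\boldsymbol\xi=(\xi_0,\dots,\xi_{\ell-1})$ and $\boldsymbol\zeta=(\xi_1,\dots,\xi_\ell)$. The orbit of $\xi_0$ equals $\boldsymbol\zeta$ exactly when $\Phi_\omega\boldsymbol\xi=\boldsymbol\zeta$. At such $\omega$, the differentials of the orbit map and of $\omega\mapsto\Phi_\omega\boldsymbol\xi$ differ by a block-triangular matrix with unit diagonal. By the coarea formula, the law of the orbit dominates the density $g_M(\boldsymbol\xi,\boldsymbol\zeta)$. Since $\min(g_M,1)\to1$ pointwise and the total mass is one, the claim follows.

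Let $f$ be the classical symbol of $O$ minus its mean, and put $f_\ell=\ell^{-1}\sum_{i<\ell}f\circ\Phi_\omega^i$. The claim gives $\mathbb E\|f_\ell\|_2^2\to\|f\|_2^2/\ell$ as $M\to\infty$.

We finish with the usual quantum-ergodicity argument [4]. The operator $O^{(\ell)}=\ell^{-1}\sum_{i<\ell}U^{-i}(O-O_\infty)U^i$ has diagonal elements $O_{\alpha\alpha}-O_\infty$. For a fixed drive, Egorov's theorem gives
$$\frac1{N+1}\sum_\alpha|O_{\alpha\alpha}-O_\infty|^2\le\frac{\mathrm{Tr}\,(O^{(\ell)})^2}{N+1}\;\xrightarrow[N\to\infty]{}\;\|f_\ell\|_2^2 .$$
Take the expectation, let $M\to\infty$, and then let $\ell\to\infty$. ∎

## References

[1] M. Albiez et al., Phys. Rev. Lett. **95**, 010402 (2005); C. Khripkov, D. Cohen and A. Vardi, Phys. Rev. E **87**, 012910 (2013).

[2] A. Russomanno, R. Fazio and G. E. Santoro, EPL **110**, 37005 (2015), arXiv:1412.0202.

[3] F. Haake, M. Kuś and R. Scharf, Z. Phys. B **65**, 381 (1987).

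[4] A. I. Shnirelman, Usp. Mat. Nauk **29**, 181 (1974); S. Zelditch, Ann. Inst. Fourier **47**, 305 (1997).

[5] F. Faure, S. Nonnenmacher and S. De Bièvre, Commun. Math. Phys. **239**, 449 (2003).

[6] G. Cipolloni, L. Erdős and D. Schröder, Commun. Math. Phys. **388**, 1005 (2021).

[7] L. Banchi, D. Burgarth and M. J. Kastoryano, Phys. Rev. X **7**, 041015 (2017).

[8] M. Oszmaniec et al., Phys. Rev. X **6**, 041044 (2016).

[9] J. Haah, Y. Liu and X. Tan, arXiv:2402.05239.

[10] T. Baer and J. Haah, arXiv:2607.20919.

[11] L. Hörmander, Acta Math. **119**, 147 (1967); J. J. Kohn, Proc. Sympos. Pure Math. **23**, 61 (1973).

[12] C.-F. Chen, J. Docter, M. Xu, A. Bouland and P. Hayden, arXiv:2402.09335.

[13] R. A. Low, Proc. R. Soc. A **465**, 3289 (2009).

[14] C. Yin and A. Lucas, arXiv:2010.06592.

[15] J. B. Hough, M. Krishnapur, Y. Peres and B. Virág, Probab. Surv. **3**, 206 (2006).

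[16] F. J. Dyson, J. Math. Phys. **3**, 166 (1962); J. Gunson, J. Math. Phys. **3**, 752 (1962).

[17] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019), Chapter 5.

[18] A. J. Krener, SIAM J. Control **12**, 43 (1974).
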